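\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\rx}{\R[\bar X]}
\newcommand{\rxt}{\rx^{t\times t}}
\newcommand{\srxt}{\sym\rxt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{Sym}

\title[Pure states on matrix polynomials]
{Pure states on matrix polynomials\\and a sum of squares in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klep and Schweighofer showed that the pure states of an archimedean quadratic module $M$ of real
matrix polynomials are exactly the maps $p\mapsto\langle p(x)v,v\rangle$, where $v$ is a unit vector
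and $x$ is a point at which all members of $M$ are positive semidefinite. We give a short elementary
proof. It rests on the nonnegativity of the trinomial $1+T+T^{2k}$ and the diagonalization of one
real symmetric matrix. Neither Hilbert space representations nor approximations of square roots
are needed. The Positivstellensatz of Hol and Scherer follows by the usual separation argument.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n,t\in\N=\{1,2,\dots\}$ and put $\rx:=\R[X_1,\dots,X_n]$. Transposition of matrices and vectors
is written $p\mapsto p^*$, and $\srxt$ stands for the space of symmetric $t\times t$ matrix
polynomials. We identify each $a\in\rx$ with the corresponding scalar matrix.

A \emph{quadratic module} is a set $M\subseteq\srxt$ which contains $1$, is closed under addition,
and satisfies $q^*Mq\subseteq M$ for all $q\in\rxt$. It is \emph{archimedean} if for every
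$q\in\rxt$ there is $N\in\N$ with $N-q^*q\in M$. Its positivity set is
$$S:=\{x\in\R^n\mid g(x)\text{ is positive semidefinite for all }g\in M\}.$$
If $M$ is generated by a set $G$, finite or not, then it suffices to test $g\in G$ here.

A \emph{state} of $M$ is a linear map $L:\srxt\to\R$ with $L(1)=1$ which is nonnegative on $M$.
The extreme points of the convex set of states are the \emph{pure} states. Each $x\in S$ and each
unit vector $v\in\R^t$ give a state
$$L_{x,v}(p):=\langle p(x)v,v\rangle=v^*p(x)v.$$
The main theorem of Klep and Schweighofer \cite[Theorem 9, Proposition 10, Corollary 11]{ks} says
that for archimedean $M$ these are precisely the pure states, and that they are parametrized by
$S\times\mathbb P^{t-1}(\R)$. Our aim is to simplify its proof.

The argument in \cite{ks} complexifies the problem, builds the GNS representation, and computes its
commutant with the spectral theorem for bounded operators. It then uses the ideal theory and
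representation theory of matrix rings, and finally descends to $\R$. Purity of $L_{x,v}$ is obtained
from further GNS constructions and a dimension count.

A more direct strategy is to split a pure state by multiplying its argument with scalar polynomials.
This idea is classical; Burgdorf, Scheiderer and Schweighofer \cite[Section 4]{bss} trace it to
Krivine, to Bonsall, Lindenstrauss and Phelps, and to Handelman. Since $M$ need not be closed under
products, the difficulty is to show that the two pieces are nonnegative on $M$. The closest work to
ours is by Cimpri\v c \cite[Proposition 3]{ci1}, who carries out the splitting over the center of any
$*$-algebra with an archimedean quadratic module. He gets nonnegativity from the GNS construction,
the abstract archimedean Positivstellensatz, and the positivity of products of commuting positive
operators. In commutative rings there are two arguments without operators. The one in
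\cite[Section 4]{bss} uses the Taylor polynomials of $\sqrt{1-T}$ and a lemma on the signs of the
coefficients of their squares. The one by Schm\"udgen and Sch\"otz \cite[Proposition 3.5]{ss} uses a
recursively defined sequence and several inductive estimates.

We follow the same strategy, but settle the difficulty with a single chain of inequalities
(Lemma \ref{lem:key}): adding the monomial $T^{2k}$ turns $1+T$ into a sum of squares, and the error
caused by this monomial tends to zero. Perturbations by high even powers appear in the work of
Lasserre and Netzer \cite[Example 3.4]{ln}, and we estimate such powers as in \cite{bss}. Our weights
are automatically positive, so the degenerate cases treated in \cite{bss,ci1} do not arise.

Section \ref{sec:pure} contains the complete proof of the classification. Apart from linear algebra,
it uses only that a real polynomial in one variable which is nonnegative on $\R$ is a sum of two
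squares (factor it as $h\bar h$ over $\C$). In Section \ref{sec:pos} we recall how the theorem of
Hol and Scherer \cite{hs} follows.

\section{Pure states of archimedean quadratic modules}\label{sec:pure}

From now on, $M\subseteq\srxt$ is an archimedean quadratic module with positivity set $S$.

\subsection{Small scalar multipliers}

Write $p\le_Mq$ for $q-p\in M$. Such inequalities can be added and chained, and states preserve
them. They can also be multiplied by sums of squares from $\rx$, in particular by nonnegative reals,
because $b^2g=b^*gb$ for $b\in\rx$. Every $p\in\srxt$ has a constant upper bound: since
$(1-p)^2\in M$ and $M$ is archimedean,
\begin{equation}\label{eq:bound}
2p\le_M1+p^2\le_M1+N\qquad\text{for some }N\in\N.
\end{equation}

\begin{lemma}\label{lem:key}
Let $a\in\rx$ satisfy $a^2\le_M\frac12$. Then $L((1+a)g)\ge0$ for every state $L$ and every $g\in M$.
\end{lemma}

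\begin{proof}
Let $k\in\N$. As $|s|\le\max\{1,s^{2k}\}$ for all $s\in\R$, the polynomial $1+T+T^{2k}$ is
nonnegative on $\R$, hence a sum of squares in $\R[T]$. Thus $1+a+a^{2k}$ is a sum of squares in
$\rx$. Choose $C>0$ with $g\le_MC$ by \eqref{eq:bound}. Then
$$0\le_M(1+a+a^{2k})g\le_M(1+a)g+Ca^{2k}\le_M(1+a)g+C2^{-k},$$
where the last step uses $a^{2j}a^2\le_M\frac12a^{2j}$ for $j=0,\dots,k-1$. Apply $L$ and let
$k\to\infty$.
\end{proof}

\subsection{The classification}

\begin{theorem}[Klep \& Schweighofer]\label{thm:pure}
Every pure state $L$ of $M$ equals $L_{x,v}$ for some $x\in S$ and some unit vector $v\in\R^t$.
\end{theorem}

\begin{proof}
Put $x:=(L(X_1),\dots,L(X_n))$. We first show that $L(p)$ depends only on $p(x)$. Fix $i$. As $M$ is
archimedean, there is $\ep>0$ such that $a:=\ep X_i$ satisfies $a^2\le_M\frac12$. From
$\pm2a\le_M1+a^2\le_M\frac32$ we get $|L(a)|<1$. By Lemma \ref{lem:key} for $a$ and $-a$,
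$$L_\pm(p):=\frac{L((1\pm a)p)}{1\pm L(a)}$$
defines two states, and
$$L=\frac{1+L(a)}2\,L_++\frac{1-L(a)}2\,L_-.$$
Purity gives $L=L_+$, that is, $L(ap)=L(a)L(p)$. So $L(X_ip)=x_iL(p)$ for all $i$ and all
$p\in\srxt$. Expanding $p$ into monomials with constant symmetric coefficients, we obtain
\begin{equation}\label{eq:eval}
L(p)=L(p(x))\qquad\text{for all }p\in\srxt.
\end{equation}

Next let $g\in M$ and $z\in\R^t$, and let $e_1,\dots,e_t$ be the standard basis of $\R^t$. Viewed as
a scalar matrix, the polynomial $z^*gz$ equals $\sum_j(ze_j^*)^*g(ze_j^*)$ and so lies in $M$. By
\eqref{eq:eval}, $z^*g(x)z=L(z^*gz)\ge0$. Hence $x\in S$.

On constant symmetric matrices, $L$ has the form $B\mapsto\tr(RB)$ for a real symmetric matrix $R$.
Write $R=\sum_j\mu_jv_jv_j^*$ with an orthonormal basis $v_1,\dots,v_t$ of $\R^t$. The projections
$v_jv_j^*$ equal their own squares, so they lie in $M$, and they add up to $1$. Therefore
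$\mu_j=L(v_jv_j^*)\ge0$ and $\sum_j\mu_j=1$. Now \eqref{eq:eval} reads
$$L=\sum_j\mu_jL_{x,v_j}.$$
This is a convex combination of states, so the pure state $L$ is one of the $L_{x,v_j}$.
\end{proof}

The passage from \eqref{eq:eval} to a trace formula is standard; compare Step 4 in the proof of
\cite[Theorem 2.1]{ci2}. For the converse we adapt the easy half of Kadison's characterization of
pure states on $C^*$-algebras by their left kernels \cite{ka}. The archimedean hypothesis is not
used here.

\begin{proposition}\label{prop:converse}
If $x\in S$ and $v\in\R^t$ is a unit vector, then $L_{x,v}$ is pure.
\end{proposition}

\begin{proof}
Suppose $L:=L_{x,v}=\lambda L_1+(1-\lambda)L_2$ with states $L_1,L_2$ and $0<\lambda<1$. Let
$p\in\srxt$ satisfy $L(p)=0$, and put $q:=p+vv^*p-pvv^*$. Then
$$q+q^*=2p\qquad\text{and}\qquad q(x)v=vv^*p(x)v=0.$$
Thus $L(q^*q)=\|q(x)v\|^2=0$. Since $q^*q\in M$, this forces $L_1(q^*q)=0$. Consequently,
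$$0\le L_1\big((1+sq)^*(1+sq)\big)=1+2sL_1(p)\qquad\text{for all }s\in\R,$$
and so $L_1(p)=0$. For arbitrary $p\in\srxt$, apply this to $p-L(p)$ to get $L_1(p)=L(p)$. Hence
$L_1=L_2=L$.
\end{proof}

\begin{corollary}[Klep \& Schweighofer]\label{cor:bij}
Represent the points $[v]$ of $\mathbb P^{t-1}(\R)$ by unit vectors $v$. Then
$(x,[v])\mapsto L_{x,v}$ is a bijection from $S\times\mathbb P^{t-1}(\R)$ onto the set of pure
states of $M$.
\end{corollary}

\begin{proof}
We have $L_{x,-v}=L_{x,v}$, so by Theorem \ref{thm:pure} and Proposition \ref{prop:converse} only
injectivity remains. Suppose $L_{x,v}=L_{y,w}$. Evaluating at $X_1,\dots,X_n$ gives $x=y$.
Evaluating at $vv^*$ gives $1=\langle v,w\rangle^2$, whence $w=\pm v$.
\end{proof}

The limit in Lemma \ref{lem:key} is needed because $(1+a)g$ itself may lie outside $M$, however small
$a$ is. The following example is taken from \cite[Section 3]{bss} and serves only as an illustration.

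\begin{example}
Let $t=1$, $n=2$, and let $M$ be the archimedean quadratic module generated by $X_1$, $X_2$ and
$1-X_1-X_2$. Suppose
$$(1+\ep X_2)X_1=\sigma_0+\sigma_1X_1+\sigma_2X_2+\sigma_3(1-X_1-X_2)$$
with sums of squares $\sigma_j$. Then $\sigma_0,\sigma_2,\sigma_3$ vanish on $\{0\}\times(0,1)$ and
are therefore divisible by $X_1^2$. Dividing by $X_1$ and setting $X_1=0$ yields
$1+\ep X_2=\sigma_1(0,X_2)$, which is possible only for $\ep=0$.
\end{example}

\section{Positive definite matrix polynomials}\label{sec:pos}

For completeness we derive the main application, along the lines of \cite[Theorem 13]{ks}. Besides
Tikhonov's theorem, we use two standard facts. By the Hahn--Banach theorem, if $\rho$ is a sublinear
real function on a real vector space and $p_0$ is a vector, then some linear form $L\le\rho$ has
$L(p_0)=\rho(p_0)$. By the Krein--Milman theorem, a continuous linear form on a Hausdorff locally
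convex space attains its minimum over a nonempty compact convex set at an extreme point.

\begin{theorem}[Hol \& Scherer]
If $f\in\srxt$ is positive definite at every point of $S$, then $f\in M$.
\end{theorem}

\begin{proof}
Suppose $f\notin M$. By \eqref{eq:bound}, $f+C\in M$ for some $C>0$, so $M$ contains no negative
constant. Together with \eqref{eq:bound} for $p$ and $-p$, this shows that
$$\rho(p):=\inf\{c\in\R\mid p\le_Mc\}$$
is finite for every $p\in\srxt$. The function $\rho$ is sublinear, and $\rho(-f)\ge0$ because
$f\notin M$. Choose a linear form $L\le\rho$ with $L(-f)=\rho(-f)$. Since $\rho\le0$ on $-M$ and
$\rho(\pm1)=\pm1$, this $L$ is a state, and $L(f)\le0$.

The states form a closed convex subset of the compact product $\prod_p[-\rho(-p),\rho(p)]$. Hence
some pure state is nonpositive at $f$. By Theorem \ref{thm:pure}, $\langle f(x)v,v\rangle\le0$ for
some $x\in S$ and some unit vector $v$, contrary to the hypothesis.
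\end{proof}

\end{document}
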